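# A short proof of the classification of nets of conics and their specializations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the classification of nets of conics under PGL₃, including the orbit dimensions, the duality and the closure order. A net with no double line is a polar net because 10 > 9. A net with a double line is put in normal form by restricting it to that line. The proof uses neither the classification of pencils of conics, nor that of singular cubics, nor the Aronhold invariants.

## 1. The theorem

Let k be algebraically closed of characteristic different from 2 and 3, and let R = k[x,y,z]. A *net* is a 3-dimensional subspace V ⊂ R₂. Nets form a 9-dimensional Grassmannian Gr, on which the 8-dimensional group G = PGL₃ acts.

A *square* is a form ℓ² with 0 ≠ ℓ ∈ R₁. The *discriminant* Γ(V) ⊂ ℙ(V) is the scheme det = 0 of singular conics. The *type* of V is the triple

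(squares in V) ⊂ Γ(V) ⊂ ℙ(V),

up to linear isomorphism of planes. Call V *smooth* if Γ(V) is a smooth cubic curve. For a cubic form φ, put J(φ) = ⟨∂φ/∂x, ∂φ/∂y, ∂φ/∂z⟩.

Identify quadratic forms with symmetric matrices. Let V^⊥ be the orthogonal of V for the pairing tr(PQ). This *duality* is an involution of Gr that permutes the orbits, so it preserves their closure order.

**Theorem.**

**(A)** *The smooth nets are exactly the nets J(φ), where φ is a smooth cubic not equivalent to x³+y³+z³. The net determines φ up to a scalar. Hence the orbits of smooth nets are classified by j(φ) ∈ k∖{0}. We give each of them the label 8b.*

**(B)** *The other nets form the fourteen orbits in the table. Each is determined by its type.*

**(C)** *Duality exchanges 8a↔8c, 7a↔7c, 6a↔6d, 6b↔6c, 5a↔5b and 2a↔2b. It fixes 7b and 4, and permutes the orbits 8b.*

**(D)** *The dimension of an orbit is the number in its label. Its closure consists of itself and the orbits reached from it by following arrows. The arrows are those in the table, together with 8b → 7b for each fixed j.*

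| Orbit | Basis q₁, q₂, q₃ | ±4 det(Aq₁+Bq₂+Cq₃) | Γ | Squares | Arrows to |
|---|---|---|---|---|---|
| 8a | xy, x²+yz, y²+xz | ABC−B³−C³ | nodal | none | 7a, 7b |
| 8c | z², x²+yz, y²+xz | 4ABC−B³−C³ | nodal | z² | 7b, 7c |
| 7a | xy, x²+yz, xz | B(AC−B²) | conic and secant | none | 6a, 6b, 6c |
| 7b | z², x²+yz, xy | B³+AC² | cuspidal | z² | 6b, 6c |
| 7c | z², x²+yz, y² | B(4AC−B²) | conic and secant | z², y² | 6b, 6c, 6d |
| 6a | xy, yz, xz | ABC | triangle | none | 5a |
| 6b | z², xz, x²−y² | C(B²−4AC) | conic and tangent | z² | 5a, 5b |
| 6c | z², x², xy+yz | C²(A+B) | double line and line | z², x² | 5a, 5b |
| 6d | z², x², y² | 4ABC | triangle | z², x², y² | 5b |
| 5a | z², xz, xy | AC² | double line and line | z² | 4 |
| 5b | z², xz, y² | B²C | double line and line | z², y² | 4 |
| 4 | z², xz, x²+yz | C³ | triple line | z² | 2a, 2b |
| 2a | z², xz, yz | 0 | plane | z² | |
| 2b | z², xz, x² | 0 | plane | (sx+tz)² | |

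The third column comes from the formula

4 det(ax²+by²+cz²+fyz+gxz+hxy) = 4abc + fgh − af² − bg² − ch².

This is the main theorem of Abdallah, Emsalem and Iarrobino [AEI, Theorems 1, 2 and 4.1], with their labels. They prove it in characteristic zero. Section 7 recovers their Hesse parametrization and their companion theorem on smoothability.

## 2. Earlier proofs and what is new

Jordan [Jo] gave a nearly complete list in 1906. The classification and the specializations were obtained independently in 1977 by Wall [Wa] and by Emsalem and Iarrobino, whose text is translated in [AEI]. The specializations with j fixed are treated in [AEI]; see also [dPW].

Wall's proof is the standard concise one. For its scope I rely on the accounts in [AEI] and [DFR]. According to [AEI], it does not cover the specializations with j fixed.

Domokos, Fehér and Rimányi [DFR] take the list as given and recover the closure order from equivariant cohomology classes found by computer. Onda [On] works in characteristic ≠ 2, 3, using pencils and nine cases for Γ, and cites Bhargava and Ho for smooth nets. The version of [On] that I consulted omits 8a, 7a, 6c and 5a.

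What is new here is the proof, which removes four pieces of work.

| Task | In [AEI] | Here |
|---|---|---|
| Smooth nets | Pencils, a flex configuration, a normal form and a 9×9 linear system | The inequality 10 > 9 and an eigenvalue |
| Other nets | Eight classes of pencils, then either nine cases for Γ with subcases, or intersection theory and five cases with subcases | Three cases of restriction to a line |
| Dimensions | A series of stabilizer computations | One lower bound; the arrows force the rest |
| Closures with j fixed | Aronhold invariants and orbit closures of cubics | One differential at ⟨x², y², z²⟩ |

Several ingredients are old. Duality is used in [Wa] and [AEI], and Lemma 1 is classical. That a general net is polar goes back to Hermite, and Alda [Al] determined the exceptions. Completing squares is a basic method in Wilson's work over finite fields [Wi]. Transversal slices are used in [dPW] and [DFR], at the orbit 7b.

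The proof of the Theorem uses three textbook facts.

1. A smooth plane cubic is projectively equivalent to y²z+x³+axz²+bz³. The equivalence classes correspond bijectively to the values j = 1728·4a³/(4a³+27b²) ∈ k, and j = 0 is the class of x³+y³+z³ [Do, §10.3].
2. The boundary of an orbit consists of orbits of smaller dimension.
3. A morphism of smooth varieties is open near any point where its differential is surjective.

We also use that **every pencil of binary quadratic forms contains a square**, since the discriminant has a zero on any projective line.

## 3. Smooth nets: proof of (A)

Since tr(Q ppᵀ) = Q(p), a net V has a base point if and only if V^⊥ contains a square.

**Lemma 1.** *A net is smooth if and only if it has no square and no base point. In particular, duality preserves smoothness.*

*Proof.* The differential of det at Q is P ↦ tr(adj(Q)P). So V fails to be smooth exactly when some nonzero Q ∈ V satisfies

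det Q = 0 and adj Q ∈ V^⊥.  (1)

Suppose (1) holds. If Q has rank 1, it is a square in V. If Q has rank 2, then adj Q has rank 1 and is a square in V^⊥.

Conversely, a square satisfies (1), since its adjugate is zero. If p is a base point, then Q ↦ Qp maps V into the 2-dimensional space {v : pᵀv = 0}. So Qp = 0 for some nonzero Q ∈ V. Then adj Q is a multiple of ppᵀ, and (1) holds. ∎

**Lemma 2.** *A net V with no square equals J(φ) for a cubic φ, unique up to a scalar.*

*Proof.* The cubics φ with J(φ) ⊂ V form the kernel K of a linear map R₃ → (R₂/V)³. These spaces have dimensions 10 and 9, so K ≠ 0.

We claim that every nonzero φ ∈ K has independent partial derivatives. Otherwise φ = φ(x,y) in suitable coordinates. Then either J(φ) is a pencil of binary forms, or φ depends on one coordinate only and is a cube. In both cases J(φ) ⊂ V contains a square, a contradiction.

So for nonzero φ ∈ K, the map D(φ): k³ → V, v ↦ ∂ᵥφ, is an isomorphism, and V = J(φ). Given ψ ∈ K, let λ be an eigenvalue of D(φ)⁻¹D(ψ). Then D(ψ−λφ) is singular, so ψ = λφ by the claim. ∎

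By the two lemmas, a smooth net is J(φ) for a unique cubic curve φ. This curve is smooth because the net has no base point.

Conversely, let φ be smooth. Its partials have no common zero. They are independent, because two conics always meet. So J(φ) is a net without base points, and it remains to decide when it contains a square. In Weierstrass form,

J(φ) = ⟨3x²+az², yz, y²+2axz+3bz²⟩.  (2)

If a = 0, this contains x². Let a ≠ 0. No member has an xy term, so a square in (2) would lie in k[x,z] or in k[y,z]. The only such members are the multiples of 3x²+az² and of yz, which are not squares. Thus J(φ) is smooth exactly when j(φ) ≠ 0.

Finally, J commutes with changes of coordinates. By uniqueness, two smooth nets are equivalent if and only if their cubics are. This proves (A).

## 4. The other nets: proof of (B) and (C)

Put

N(a,b,c) = ⟨x²+ayz, y²+bxz, z²+cxy⟩.

For uvw = 1, the scaling (x,y,z) ↦ (ux,vy,wz) acts by

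N(a,b,c) ↦ N(a/u³, b/v³, c/w³).  (3)

### Nets containing a square

Suppose z² ∈ V. Let W ⊂ k[x,y]₂ be the image of V under z = 0, so dim W ≤ 2.

If dim W = 2, then W contains a square, which we take to be x². Completing the square in a second generator gives W = ⟨x², y²⟩ or W = ⟨x², xy⟩. So there are three cases. Below, nonzero coefficients are normalized by rescaling the variables.

**Case 1: dim W ≤ 1.** Then dim(V ∩ zR₁) ≥ 2, so we may assume

V = ⟨z², xz, q⟩, where q = αy² + βxy + γx² + δyz.  (4)

We compute modulo ⟨z², xz⟩.

- If α ≠ 0, then q ≡ αy′² + (γ − β²/(4α))x², where y′ = y + (βx+δz)/(2α). This gives **6b** if β² ≠ 4αγ, and **5b** otherwise.
- If α = 0 and β ≠ 0, then q ≡ (βx+δz)(y+γx/β). Taking these factors as the new x and y gives **5a**.
- If α = β = 0, we get **4** when γδ ≠ 0, **2a** when γ = 0, and **2b** when δ = 0.

**Case 2: W = ⟨x², y²⟩.** Here V = ⟨x²+zℓ₁, y²+zℓ₂, z²⟩ with ℓ₁, ℓ₂ linear. Adding multiples of z to x and y removes the xz term of the first generator and the yz term of the second. So V = N(a,b,0). By (3) and the symmetry in x and y, this is **8c**, **7c** or **6d**, according as two, one or none of a, b are nonzero.

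**Case 3: W = ⟨x², xy⟩.** Here V = ⟨z², x²+zℓ₁, xy+zℓ₂⟩. Adding a multiple of z to x, and then one to y, removes both xz terms. So

V = ⟨z², f, g⟩, where f = x²+ayz and g = xy+byz.

If a = 0, this is **6c** for b ≠ 0 and **5b** for b = 0. If a ≠ 0, put

s = b/3, u = −2s/a, x′ = x+sz, y′ = y+u(x−sz).

Modulo z² we have x′²+ay′z ≡ f and x′y′ ≡ g+uf. So V is **7b**.

### Duals

Distinct monomials are orthogonal. The monomial x² pairs with itself to 1, and yz pairs with itself to 1/2. Hence

N(a,b,c)^⊥ = ⟨2yz−ax², 2xz−by², 2xy−cz²⟩.  (5)

For c = 0, the substitution z ↦ −z/2 turns this into ⟨xy, ax²+yz, by²+xz⟩. So the duals of 8c, 7c, 6d are 8a, 7a, 6a. The remaining duals are:

| V | V^⊥ | Orbit of V^⊥ |
|---|---|---|
| 7b | ⟨y², x²−2yz, xz⟩ | 7b |
| 6b | ⟨(y+x)², (y−x)², yz⟩ | 6c |
| 5a | ⟨y², yz, x²⟩ | 5b |
| 4 | ⟨y², xy, x²−2yz⟩ | 4 |
| 2a | ⟨x², xy, y²⟩ | 2b |

With Lemma 1, this proves (C).

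If V is not smooth, then V or V^⊥ contains a square. The table of Section 1 contains every orbit with a square and is stable under duality. So it contains the orbit of V.

The shape of Γ and the number of squares separate all fourteen rows except 6c and 5b. In 5b the two components of Γ meet at the square z². In 6c they meet at z²−x², which is not a square. So the fourteen types are distinct, even when the squares are regarded only as a set. This proves (B).

## 5. The arrows exist, and they determine the dimensions

Write O → O′ if the orbit O′ lies in the boundary of O. If the general member of an irreducible family of nets lies in O, then every member lies in the closure of O.

**Families already found.** The family N(a,b,0) gives 8c → 7c → 6d.

The family (4) is parametrized by ℙ³, and its general member is 6b. The plane α = 0 has general member 5a. The irreducible quadric β² = 4αγ has general member 5b. Both contain the line α = β = 0, whose general member is 4 and which contains 2a and 2b. Thus

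6b → 5a, 5b → 4 → 2a, 2b.

In (2), with a ≠ 0, substitute (x/t, y, tz) for (x,y,z). The result is

⟨3x²+at⁴z², yz, y²+2axz+3bt²z²⟩.

At t = 0 this is ⟨x², y²+2axz, yz⟩, which is 7b. So 8b → 7b for each fixed j.

**Four more families.** In each row below, t = 0 gives the target. For t ≠ 0 the net contains z², and its discriminant identifies it as the source, by (B).

| Arrow | Family | 4 det |
|---|---|---|
| 8c → 7b | z², x²+yz, xy+ty² | AC(4tB−C)−B³ |
| 7c → 6b | z², xz+tx², x²−y² | C(B²−4tAB−4AC) |
| 7c → 6c | z², x², xy+yz+ty² | C(4tAB−AC−BC) |
| 6d → 5b | z², xz+tx², y² | BC(4tA−B) |

Every remaining arrow is dual to one of those just constructed.

**Dimensions.** The net V = ⟨z², xz, x²+yz⟩ determines the flag ⟨z⟩ ⊂ ⟨x,z⟩. Indeed, z² is its only square, and ⟨x,z⟩ = {ℓ : zℓ ∈ V}. So its stabilizer lies in a Borel subgroup of G, which is connected of dimension 5. The stabilizer is a proper subgroup of it, since y ↦ −y moves V. Therefore orbit 4 has dimension at least 4.

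Every orbit other than 2a and 2b lies on a chain of arrows with labels 8, 7, 6, 5, 4. Along such a chain the dimension strictly decreases, starting at most at dim G = 8 and ending at least at 4. So each dimension equals its label.

Finally, 2a = {ℓR₁} is parametrized by ℙ², and 2b is its dual. Both have dimension 2.

## 6. There are no other specializations

A specialization lowers the dimension. Up to duality, the pairs of decreasing dimension not joined by a path of arrows fall into three groups.

**(i) From 8c to 7a, and from 8c, 7b or 7c to 6a.** Containing a square is a closed condition, since the squares form a closed subset of ℙ(R₂). The sources satisfy this condition and the targets do not.

**(ii) From 6a to 5b.** The rank of the multiplication map R₁ ⊗ V → R₃ cannot increase under specialization. For 6a the image is spanned by all monomials except x³, y³, z³, so the rank is 7. For 5b only x³ and x²y are missing, so the rank is 8.

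**(iii) From 8b to 7c or 6d.** Since 7c → 6d, the following lemma excludes both.

**Lemma 3.** *The net V₀ = ⟨x², y², z²⟩ is not in the closure of any orbit O of smooth nets.*

*Proof.* Consider

μ: G × k³ → Gr, (g, a, b, c) ↦ g·N(a,b,c).

The tangent space of Gr at V₀ = μ(1,0) is Hom(⟨x²,y²,z²⟩, ⟨yz,xz,xy⟩). The six substitutions such as x ↦ x+εy give six of its matrix units, up to a factor 2. The parameters a, b, c give the other three. So μ is open near (1,0), and in particular dominant.

We have μ⁻¹(O) = G × S, where S = {(a,b,c) : N(a,b,c) ∈ O}. Since dim O ≤ 8 < dim Gr, the set S is not dense in k³.

If abc = 0, then N(a,b,c) contains a square, so abc ≠ 0 on S. By (3), S is a union of surfaces abc = τ with τ ≠ 0. There are only finitely many of these, because S is not dense. Hence S is closed and misses the origin.

A small open neighbourhood of (1,0) therefore misses μ⁻¹(O). Its image is a neighbourhood of V₀ that misses O. ∎

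This proves (D) and completes the proof of the Theorem. ∎

## 7. Complements

Nothing above depends on this section.

### The Hesse parameter

Every smooth cubic is equivalent to some x³+y³+z³+3λxyz [AD, §2], whose polar net is N(λ,λ,λ). This net contains (ux+vy+wz)² exactly when

2vw = λu², 2uw = λv², 2uv = λw².

For λ = 0 it contains x². For λ ≠ 0, a nonzero solution has uvw ≠ 0, and multiplying the equations gives λ³ = 8. Conversely, if λ³ = 8, then (1, 1, λ/2) is a solution.

By (5), duality acts by λ ↦ −2/λ. So by Lemma 1, the orbits 8b are exactly those of N(λ,λ,λ) with λ³ ∉ {0, 8, −1}, as in [AEI, Table 1].

### Artinian algebras

Let 𝔪 = (x₁,…,xᵣ). A local algebra with Hilbert function (1,r,s) has the form k[x₁,…,xᵣ]/((V)+𝔪³), where V is a space of quadrics of codimension s. Taking linear parts of isomorphisms shows that two such algebras are isomorphic exactly when their spaces V are equivalent. So the Theorem classifies the algebras with Hilbert function (1,3,3).

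**Proposition** [AEI, Theorem 3]. *Algebras with Hilbert function (1,3,3) or (1,r,2) are smoothable.*

*Proof.* We use initial ideals, as in [CEVV]. For a finite set Z ⊂ kʳ, let in(Z) be the ideal generated by the top-degree forms of the polynomials vanishing on Z. It has colength |Z| and is the flat limit of the ideals of tZ as t → 0 [Ei, §15.8]. Smoothability is a closed condition. So it suffices to realize (V)+𝔪³ as in(Z) for general V.

*The case (1,3,3).* Let V = ⟨q₁,q₂,q₃⟩ have no base point. The map (q₁,q₂,q₃): k³ → k³ is finite of degree 8, hence separable, so some fibre has eight points. Let Z consist of seven of them. Then in(Z) contains (V) and has colength 7.

The complete intersection R/(V) is Gorenstein with Hilbert function (1,3,3,1). Its only ideal of length 1 is its degree 3 part. Hence in(Z) = (V)+𝔪³.

*The case (1,r,2).* Here r ≥ 2. A general pencil of quadrics is diagonalizable, so we may take V^⊥ = ⟨Σxᵢ², Σsᵢxᵢ²⟩ with distinct sᵢ. Then V is spanned by the xᵢxⱼ with i ≠ j, and by the forms Σcᵢxᵢ² with Σcᵢ = Σcᵢsᵢ = 0.

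Let g(t) = ∏(t−sᵢ). Choose f(t) of degree r+3, prime to g, with distinct roots. Put

ξᵢ = uᵢ/(t−sᵢ), where uᵢ² = f(sᵢ)/g′(sᵢ),

and let Z = {ξ(t) : f(t) = 0}, a set of r+3 points. Partial fractions give three facts.

- For i ≠ j, the product ξᵢξⱼ is a linear combination of ξᵢ and ξⱼ. So xᵢxⱼ ∈ in(Z).
- For c as above, Σcᵢ/(t−sᵢ) = h/g with deg h ≤ r−3. The function fh/g² vanishes at the roots of f. It equals Σcᵢξᵢ² plus a linear combination of 1, ξ₁,…,ξᵣ. So Σcᵢxᵢ² ∈ in(Z).
- Polynomials of degree at most 2 in ξ give all functions P/g² with deg P ≤ 2r. Since 2r ≥ r+2, they induce every function on Z. So 𝔪³ ⊂ in(Z).

Thus (V)+𝔪³ ⊂ in(Z). Both ideals have colength r+3, so they are equal. ∎

## References

- **[AEI]** N. Abdallah, J. Emsalem, A. Iarrobino, *Nets of conics and associated Artinian algebras of length 7*, arXiv:2110.04436.
- **[AD]** M. Artebani, I. Dolgachev, *The Hesse pencil of plane cubic curves*, Enseign. Math. 55 (2009), 235–273.
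- **[Al]** V. Alda, *Les réseaux de coniques*, Czechoslovak Math. J. 7 (1957), 48–56.
- **[CEVV]** D. Cartwright, D. Erman, M. Velasco, B. Viray, *Hilbert schemes of 8 points*, arXiv:0803.0341.
- **[DFR]** M. Domokos, L. M. Fehér, R. Rimányi, *Equivariant and invariant theory of nets of conics with an application to Thom polynomials*, arXiv:1110.5061.
- **[Do]** I. Dolgachev, *Lectures on Invariant Theory*, Cambridge University Press, 2003.
- **[dPW]** A. du Plessis, C. T. C. Wall, *The Geometry of Topological Stability*, Oxford University Press, 1995.
- **[Ei]** D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
- **[Jo]** C. Jordan, *Réduction d'un réseau de formes quadratiques ou bilinéaires*, J. Math. Pures Appl. (6) 2 (1906), 403–438.
- **[On]** N. Onda, *Isomorphism types of commutative algebras of rank 7 over an arbitrary algebraically closed field of characteristic not 2 or 3*, arXiv:2107.04959.
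- **[Wa]** C. T. C. Wall, *Nets of conics*, Math. Proc. Cambridge Philos. Soc. 81 (1977), 351–364.
- **[Wi]** A. H. Wilson, *The canonical types of nets of modular conics*, Amer. J. Math. 36 (1914), 187–210.
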